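\documentclass[12pt]{amsart}
\usepackage{amssymb}

\title{Sets with the maximum number of nuclei in $PG(2,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\def\cB{{\mathcal B}}
\def\cL{{\mathcal L}}
\def\cN{{\mathcal N}}
\def\fq{{\mathbb F}_q}

\begin{document}

\begin{abstract}
Generalizing a theorem of Segre and Korchm\'aros on conics, Blokhuis
and Wilbrink proved in 1987 that a set of $q+1$ points of $PG(2,q)$,
other than a line, has at most $q-1$ nuclei. The sets attaining this
bound are classified here for every prime power $q$. There are two: a
line with one point replaced, and, for $q=5$, six points of a Desargues
configuration. It is also shown that if a set has $q-d$ nuclei, with
$1\le d\le q/100$, then the lines missing it belong to an algebraic
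envelope of class at most $d$. As a consequence, the next largest
number of nuclei is exactly $q-\sqrt q$ for square $q\ge 10^4$, and is
less than $99q/100$ for prime $q$. The proofs compare a R\'edei
polynomial of the nuclei with a vector field of least degree tangent to
the dual lineset.
\end{abstract}

\maketitle

\section{Introduction}
A {\em nucleus} of a pointset $\cB$ of $PG(2,q)$ is a point
$N\notin\cB$ such that each line through $N$ contains exactly one point
of $\cB$. A set with a nucleus has $q+1$ points. The study of nuclei
began with the following result of Segre and Korchm\'aros \cite{KS},
which for even $q$ is also due to Bruen and Thas \cite{BT}.

\begin{theorem}\label{sk}
If all points of an irreducible conic are nuclei of $\cB$, then $\cB$
is a line.
\end{theorem}

This theorem has been developed in two directions. One keeps the conic
and changes the family of lines to be met exactly once. For the
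external lines and odd $q$ this was done by Giulietti \cite{G},
building on work of Aguglia and Korchm\'aros \cite{AK}. The other
direction removes the conic. Blokhuis and Wilbrink \cite{BW} found that
only the number of its points matters.

\begin{theorem}\label{bw}
A set of $q+1$ points of $PG(2,q)$ which is not a line has at most
$q-1$ nuclei.
\end{theorem}

The bound is attained for every $q$, and one would like to know by
which sets. Blokhuis \cite{B} records the two known examples and
describes the classification as an apparently difficult problem.
Partial results were obtained by Blokhuis and Mazzocca \cite{BM1}, see
also \cite{BM2}. Korchm\'aros and Mazzocca \cite{KM} determined the
nuclei of the sets contained in two lines. To our knowledge the general
problem has remained open.

Our main theorem solves it for every $q$, even or odd.

\begin{theorem}\label{main}
A set $\cB$ of $q+1$ points of $PG(2,q)$ has exactly $q-1$ nuclei if
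and only if either
\begin{itemize}
\item[{\rm (i)}] $\cB=(\ell\setminus\{P\})\cup\{P'\}$ for a line
$\ell$ and points $P\in\ell$, $P'\notin\ell$; the nuclei are the points
of the line $PP'$ other than $P$ and $P'$; or

\item[{\rm (ii)}] $q=5$, and $\cB$ consists of the six points
$\langle v_i-v_j\rangle$, where $v_1,\dots,v_4$ span ${\mathbb F}_5^3$
and have sum zero; the nuclei are the points $\langle v_i\rangle$.
\end{itemize}
\end{theorem}

The ten points in (ii) form a Desargues configuration. The method also
applies when the number of nuclei falls short of the bound by a small
multiple of $q$.

\begin{theorem}\label{envelope}
Let $\cB$ be a set of $q+1$ points of $PG(2,q)$ with exactly $q-d$
nuclei, where $1\le d\le q/100$. Then the lines disjoint from $\cB$
belong to an algebraic envelope of class at most $d$.
\end{theorem}

This reveals a gap below the Blokhuis--Wilbrink bound.

\begin{theorem}\label{gap}
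Let $\cB$ be a set of $q+1$ points of $PG(2,q)$, no $q$ of which are
collinear.
\begin{itemize}
\item[{\rm (a)}] If $q$ is a prime, then $\cB$ has fewer than $99q/100$
nuclei.

\item[{\rm (b)}] If $q\ge 10^4$, then $\cB$ has fewer than
$q-\sqrt q+1$ nuclei.
\end{itemize}
\end{theorem}

For square $q$, part (b) is sharp. Let $\cB$ consist of the affine Baer
subplane $AG(2,\sqrt q)$ and one of its points at infinity. Then the
$q-\sqrt q$ points at infinity outside the subplane are nuclei. No
attempt has been made to optimize the constant $100$.

As in \cite{G}, we work in the dual plane. There $\cB$ becomes a
lineset, and a nucleus becomes a line whose points are partitioned by
that lineset. Section 2 sets up three known tools: the lemma of Segre
and Korchm\'aros in the lifted form of \cite{BM2}, the polynomial of
\cite{BW}, and Sz\H{o}nyi's completion \cite{Sz} of a R\'edei
polynomial. In Section 3 a covering polynomial is written as a
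determinant, as Sziklai \cite{S1,S2} does for small blocking sets. This
produces a vector field which is a logarithmic derivation in the sense
of \cite{OT}. The new step is to interpolate this field along the
nuclei, and to compare the interpolating polynomial with the R\'edei
polynomial at the multiple points of the lineset.

\section{Nuclear lines and holes}
Let $p$ be the characteristic of $\fq$, and put $S=\fq[x_0,x_1,x_2]$,
$x=(x_0,x_1,x_2)$ and $x^q=(x_0^q,x_1^q,x_2^q)$. A line and a linear
form defining it are denoted by the same letter. So are a point and a
coordinate vector for it in $\fq^3$.

Throughout, $\cL$ is a set of $q+1$ lines of $PG(2,q)$ which is not a
pencil, and $t(P)$ is the number of lines of $\cL$ through $P$. The
point $P$ is a {\em hole} if $t(P)=0$, and a {\em multiple point} if
$t(P)\ge2$. For each line $\ell\notin\cL$,
\begin{equation}\label{balance}
\sum_{P\in\ell}(t(P)-1)=0.
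\end{equation}
Some line through a multiple point is not in $\cL$, so holes exist.
Let $r\ge1$ be the least degree of a non-zero form in $S$ vanishing at
all holes.

A line $n\notin\cL$ is {\em nuclear} if $t(P)=1$ for all $P\in n$. Let
$\cN$ be the set of nuclear lines. We assume that it is non-empty, and
write
$$
\#\cN=\nu=q-d .
$$
In these terms, the conclusion of Theorem \ref{envelope} is $r\le d$.

Put $\Pi=\prod_{b\in\cL}b$, and for $A\in S^3$ put
$\Delta(A)=\det(x,x^q,A)$. For any line $\ell$,
\begin{equation}\label{online}
\Delta(A)\equiv\sigma_\ell\cdot\ell(A)\pmod{\ell},
\end{equation}
where $\sigma_\ell$ is a form of degree $q+1$ whose restriction to
$\ell$ has a simple zero at each of the $q+1$ points of $\ell$. Indeed,
we may take $\ell=x_0$, and then $\sigma_\ell=x_1x_2^q-x_2x_1^q$. On a
nuclear line $n$, the forms $\sigma_n$ and $\Pi$ are therefore
proportional. From now on each form $n\in\cN$ is scaled so that
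\begin{equation}\label{normal}
\Delta(A)\equiv\Pi\cdot n(A)\pmod n\qquad\text{for all }A\in S^3.
\end{equation}

\begin{lemma}\label{lift}
Let $n,n'\in\cN$ be distinct, and let $b$ be the line of $\cL$ through
their common point. Then $n-n'$ is a non-zero scalar multiple of $b$.
\end{lemma}
\begin{proof}
Let $P$ be the common point, and take further points $v\in n$ and
$v'\in n'$. Put $c=(\Pi/b)(P)\ne0$. Substituting $x=P+\varepsilon v$
and $A=v'$ in (\ref{normal}), and comparing the coefficients of
$\varepsilon$, gives $\det(v,P,v')=c\,b(v)n(v')$. Likewise
$\det(v',P,v)=c\,b(v')n'(v)$. Write $b=\alpha n+\beta n'$ and add the
two equations. We get $(\alpha+\beta)n(v')n'(v)=0$, whence
$\beta=-\alpha$.
\end{proof}

For $b\in\cL$, split $\cN$ into {\em $b$-classes}, two nuclear lines
being in the same class when they meet $b$ in the same point. By Lemma
\ref{lift}, this means that $n\equiv n'\pmod b$. A class is {\em
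non-trivial} if it has at least two members. With $C$ ranging over the
$b$-classes, put
$$
\delta_b=\sum_C(\#C-1),\qquad a_b=\sum_C\#C\,(\#C-1).
$$
There are $\nu-\delta_b$ such classes, and
\begin{equation}\label{pairs}
\sum_{b\in\cL}a_b=\nu(\nu-1),\qquad
\min_{b\in\cL}\delta_b\le\frac{\nu(\nu-1)}{2(q+1)},
\end{equation}
the inequality being a consequence of $a_b\ge2\delta_b$.

Lemma \ref{lift} will often be used in the following form. At any point
$P$, even over an extension of $\fq$, two distinct forms $n,n'\in\cN$
take the same value if and only if they lie in one $b$-class for some
$b\in\cL$ through $P$.

\begin{lemma}\label{F}
Let $F=-\sum_{b\in\cL}b^{q-1}$. Then $F(P)=t(P)-1$ in $\fq$ for each
point $P$, and
$$
F=F_1\prod_{n\in\cN}n
$$
for a non-zero form $F_1$ of degree $d-1$. Each $b\in\cL$ not dividing
$F_1$ contains at least $\delta_b+2$ points with
$t(P)\not\equiv1\pmod p$.
\end{lemma}
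\begin{proof}
We have $F(P)=-(q+1-t(P))$. Thus $F$ is non-zero at the holes, and it
vanishes at all $q+1$ points of each nuclear line. This gives the
factorization. If $b$ does not divide $F_1$, then $F$ has at most
$(\nu-\delta_b)+(d-1)=q-1-\delta_b$ zeros on $b$.
\end{proof}

In particular $d\ge1$, which is Theorem \ref{bw}. Now consider the
R\'edei polynomial
$$
R(T,x)=T\prod_{n\in\cN}(T-n),
$$
of degree $q-d+1$. Let $Q(T,x)$ be the quotient in the division of
$T^q$ by $R$ in $S[T]$. It is monic of degree $d-1$ in $T$, and
$$
RQ=T^q+g,\qquad g=\sum_{j=d}^{q-1}g_jT^{q-j},
$$
where $g_j\in S$ is a form of degree $j$.

\begin{lemma}\label{redei}
For every $b\in\cL$ we have $r\le\delta_b+d\le q-1$. Moreover
$\deg_Tg\le q-r$. If $r>d$, then $g_{q-1}=F$.
\end{lemma}
\begin{proof}
At a hole $P$ the values $n(P)$ are distinct and non-zero. Hence
$R(T,P)$ divides $T^q-T$, and $g(T,P)=-T$. So $g_j$ vanishes at all
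holes for $j\le q-2$, while $g_{q-1}$ takes the value $-1$ there.

Fix $b\in\cL$. If there is only one $b$-class, then all nuclear lines
pass through one point of $b$. The remaining $d$ lines through that
point cover the holes, and $r\le d$.

Suppose then that $\nu-\delta_b\ge2$, and let $P$ be the intersection
of $b$ with a nuclear line. Since $t(P)=1$, the forms in $\cN$ take
$\nu-\delta_b$ distinct values at $P$. All of these are roots of
$$
g(T,P)+T=R(T,P)Q(T,P)-(T^q-T).
$$
This polynomial is non-zero, because $0$ is a multiple root of
$R(T,P)$. Therefore $g_j\ne0$ for some $j\le q-(\nu-\delta_b)\le q-2$,
and $r\le j\le\delta_b+d$.

Clearly $\delta_b+d\le\nu-1+d=q-1$. By the minimality of $r$ we now
have $g_j=0$ for all $j<r$. Finally,
$g_{q-1}=(-1)^\nu Q(0,x)\prod n$ agrees with $F$ at the holes. So the
form $F_1-(-1)^\nu Q(0,x)$, of degree $d-1$, vanishes at the holes, and
is zero if $r>d$.
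\end{proof}

\section{A vector field tangent to $\cL$}
In this section we assume that $3d\le q$. By (\ref{pairs}) and Lemma
\ref{redei},
\begin{equation}\label{rsmall}
r<d+\frac{\nu}{2}=\frac{q+d}{2}\le\nu .
\end{equation}
Fix a non-zero form $e$ of degree $r$ vanishing at all holes. A triple
$A$ of forms of equal degree is called {\em tangent} if $b$ divides
$b(A)$ for every $b\in\cL$.

\begin{lemma}\label{field}
There is a tangent triple $A$ of degree $r$ such that $\Delta(A)=\Pi e$,
and $n(A)\equiv e\pmod n$ for all $n\in\cN$. Every tangent triple of
degree less than $r$ has the form $\alpha x$ with $\alpha\in S$.
\end{lemma}
\begin{proof}
The ideal of the forms vanishing on $PG(2,q)$ is generated by the three
forms $x_ix_j^q-x_jx_i^q$, see \cite{MR}. As $\Pi e$ lies in this
ideal, $\Pi e=\Delta(A)$ for a triple $A$ of degree $r$. The stated
properties of $A$ follow from (\ref{online}) and (\ref{normal}).

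Let $A'$ be tangent of degree $j<r$. By (\ref{online}), $\Pi$ divides
$\Delta(A')$. The quotient has degree $j$ and vanishes at the holes, so
$\Delta(A')=0$. Now $\Delta(A')=\sum_iM_ix_i^q$, where the $M_i$ are the
signed $2\times2$ minors of $x$ and $A'$. Their degree is
$j+1\le q-1$, so the three summands have no monomial in common. Hence
all $M_i$ vanish, and $A'=\alpha x$.
\end{proof}

Fix such a triple $A=(A_0,A_1,A_2)$, and write $b(A)=\lambda_b\,b$ for
$b\in\cL$. A subscript $T$ denotes the derivative with respect to $T$,
and $\partial_i$ the derivative with respect to $x_i$.

\begin{lemma}\label{gamma}
There is a form $\Gamma(T,x)\in S[T]$ of total degree $r$ such that
\begin{equation}\label{interp}
\Gamma(0,x)=e,\qquad\Gamma(n,x)=n(A)\quad\text{for all }n\in\cN.
\end{equation}
For each $b\in\cL$, the polynomial $\Gamma_T-\lambda_b$ is divisible
modulo $b$ by
$$
E_b=\prod_C(T-n_C)^{\#C-1},
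$$
where $C$ ranges over the $b$-classes and $n_C\in C$.
\end{lemma}
\begin{proof}
Let $\Gamma$ be the polynomial in $T$ of degree less than $\nu$, over
the fraction field of $S$, which takes the value $n(A)$ at $T=n$ for
each $n\in\cN$. By Lagrange's formula it is homogeneous of total degree
$r$. By Lemma \ref{lift}, its denominators are products of forms in
$\cL$.

Fix $b\in\cL$, and let $S_{(b)}$ be the localization of $S$ at the
prime ideal $(b)$. For a $b$-class $C$ put
$$
L_C=n_C(A)+\lambda_b\,(T-n_C),\qquad R_C=\prod_{n\in C}(T-n).
$$
Each $n\in C$ equals $n_C+\mu b$ for some $\mu\in\fq$, so $L_C$ takes
the value $n(A)$ at $T=n$. Forms from different classes differ by a
unit of $S_{(b)}$, so the $R_C$ are pairwise comaximal in $S_{(b)}[T]$.
By the Chinese Remainder Theorem, some polynomial in $S_{(b)}[T]$ of
degree less than $\nu$ is congruent to $L_C$ modulo $R_C$ for every
$C$. This polynomial must be $\Gamma$. Thus no $b$ occurs in a
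denominator, and $\Gamma\in S[T]$.

Modulo $b$, the polynomial $\Gamma-L_C$ is divisible by
$(T-n_C)^{\#C}$, and differentiation gives the assertion on $E_b$.
Lastly, $\Gamma(0,x)\equiv n(A)\equiv e\pmod n$ for all $n\in\cN$.
Since $r<\nu$, this forces $\Gamma(0,x)=e$.
\end{proof}

The next proof uses the inflection curve of a vector field, the
classical means of bounding its number of invariant lines; see
\cite{P}.

\begin{lemma}\label{flat}
If $3r\le q$, then $\Gamma_T\in S$.
\end{lemma}
\begin{proof}
Let $D=\sum_iA_i\partial_i$. The triple $DA$ has degree $2r-1$, and it
is tangent because $b(DA)=D(\lambda_bb)=(D\lambda_b+\lambda_b^2)\,b$.
Hence $\det(x,A,DA)$ is divisible by every $b\in\cL$. Its degree is
$3r\le q$, so it is zero. As $\Delta(A)\ne0$, the triples $x$ and $A$
are independent. Thus $DA=\alpha A+\beta x$ for some rational functions
$\alpha,\beta$.

Applying $D$ to $\Gamma(n,x)=n(A)$ shows that each $n\in\cN$ is a root
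of
$$
\Gamma_T\Gamma+D\Gamma-\alpha\Gamma-\beta T .
$$
This polynomial has degree at most $2r-1<2q/3\le\nu$ in $T$, so it
vanishes identically. If $\Gamma_T$ had positive degree in $T$, the
first term would have larger degree in $T$ than the other three.
\end{proof}

\begin{lemma}\label{steep}
Let $r>d$. Then $\Gamma_T$ has positive degree in $T$, and $3r>q$. The
leading coefficient $h\in S$ of $\Gamma_T$ has degree at most $d-1$,
and $r-d\le\delta_b\le r-1$ for each $b\in\cL$ not dividing $h$.
\end{lemma}
\begin{proof}
By Lemma \ref{redei}, every $E_b$ has degree $\delta_b\ge r-d\ge1$.
Suppose that $\Gamma_T=c\in S$. Then $\lambda_b\equiv c\pmod b$ for all
$b\in\cL$, by Lemma \ref{gamma}. Put $\bar A=A-cx$ and
$\bar\Gamma=\Gamma-cT$. Then $b^2$ divides $b(\bar A)$, so
$\partial_i\bar A$ is tangent of degree $r-1$. By Lemma \ref{field},
$\partial_i\bar A=\alpha_ix$ with $\alpha_i\in S$.

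Differentiate $\bar\Gamma(n,x)=n(\bar A)$ with respect to $x_i$. Since
$\bar\Gamma_T=0$, each $n\in\cN$ is a root of
$\partial_i\bar\Gamma-\alpha_iT$. By (\ref{rsmall}) this polynomial is
zero, and setting $T=0$ gives $\partial_ie=0$ for $i=0,1,2$. So $e$ is
a $p$-th power in $S$. Its $p$-th root vanishes at the holes, contrary
to the minimality of $r$.

Hence $s=\deg_T\Gamma_T\ge1$, and $3r>q$ by Lemma \ref{flat}. The form
$h$ has degree $r-1-s$, so some $b\in\cL$ does not divide it. For any
such $b$, Lemma \ref{gamma} yields $r-d\le\delta_b\le s\le r-1$.
Therefore $\deg h\le d-1$.
\end{proof}

For the rest of this section let $r>d$. Call a multiple point $P$ {\em
regular} if $t(P)\not\equiv1\pmod p$ and $h(P)\ne0$. Fix a regular
point $P$. All lines of $\cL$ through $P$ vanish at $A(P)$, so
$A(P)=\eta P$ for some $\eta\in\fq$. Put
$$
\gamma(T)=\Gamma(T,P)-\eta T,\qquad
\kappa_b=\lambda_b(P)-\eta\quad(b\in\cL,\ P\in b).
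$$
Then $\deg\gamma\le r$, and $\gamma\ne0$ because $h(P)\ne0$. By Lemma
\ref{gamma},
\begin{equation}\label{critical}
E_b(T,P)\ \text{ divides }\ \gamma'-\kappa_b .
\end{equation}
Split $\cN$ into {\em $P$-classes} according to the value $n(P)$. For a
$P$-class $K$, let $m_K$ be this value and let $k_K=\#K$.

\begin{lemma}\label{local}
Let $r>d$, and let $P$ be a regular point.
\begin{itemize}
\item[{\rm (a)}] Each $m_K$ is a non-zero root of $\gamma$. In
particular, there are at most $r$ distinct $P$-classes.

\item[{\rm (b)}] If $P$ lies on exactly two lines $b,b'$ of $\cL$, then
the non-trivial $P$-classes are the non-trivial $b$-classes, for which
$\gamma'(m_K)=\kappa_b$, and the non-trivial $b'$-classes, for which
$\gamma'(m_K)=\kappa_{b'}$. If $t(P)\ge3$, then $\gamma'(m_K)$ is the
same for all non-trivial $P$-classes $K$.

\item[{\rm (c)}] We have $\sum_K(k_K-1)\le q-r-1$. There is a non-zero
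polynomial $w$ of degree at most $d-1$ such that, for all $K$,
$$
w(m_K)=k_K\,m_K\,Q(m_K,P)\,\gamma'(m_K).
$$
\end{itemize}
\end{lemma}
\begin{proof}
(a) By (\ref{interp}), $\Gamma(n(P),P)=\eta\,n(P)$. No nuclear line
contains a multiple point, so $n(P)\ne0$.

(b) Any two members of a $P$-class $K$ lie in a common $b$-class for
some $b$ through $P$, and then $\gamma'(m_K)=\kappa_b$ by
(\ref{critical}). Conversely, for $P\in b$ each $b$-class lies within a
$P$-class.

Let $t(P)=2$. If $n-n_1$ is a non-zero multiple of $b$ and $n-n_2$ is a
non-zero multiple of $b'$, then $n_1-n_2$ is a multiple of neither.
This is impossible within a $P$-class. So the differences within a
$P$-class are all multiples of $b$ or all multiples of $b'$, as
required.

Let $t(P)\ge3$, and let $J$ be the Jacobian matrix of $A$ at $P$.
Differentiating $b(A)=\lambda_bb$ at $P$ gives
$b\circ J=\lambda_b(P)\,b$ for each $b\in\cL$ through $P$. These are at
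least three pairwise independent eigenvectors in a space of dimension
two. Hence their eigenvalues coincide, and so do the $\kappa_b$.

(c) Evaluate $R$, $Q$ and $g$ at $x=P$. The derivative $g'=(RQ)'$ is
divisible by $\prod_K(T-m_K)^{k_K-1}$. By Lemmas \ref{F} and
\ref{redei}, it has degree at most $q-r-1$ and constant term
$t(P)-1\ne0$. This proves the inequality. Together with (a), it also
shows that
$$
w=\frac{T\gamma g'}{R}
$$
is a non-zero polynomial, of degree at most
$1+r+(q-r-1)-(q-d+1)=d-1$. Since $w=T\gamma\,(QR'/R+Q')$, and
$\gamma R'/R$ takes the value $k_K\gamma'(m_K)$ at $m_K$, the formula
follows.
\end{proof}

\section{Proof of Theorem \ref{main}}
The points listed in (i) are clearly nuclei. For (ii), pass to the dual
plane and take $v_1,\dots,v_4$ to be the forms $x_0$, $x_1$, $x_2$,
$-x_0-x_1-x_2$. On the line $x_0=0$ their differences become, up to
sign,
$$
x_1,\quad x_2,\quad x_1+x_2,\quad x_1-x_2,\quad 2x_1+x_2,\quad
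x_1+2x_2 .
$$
These have six distinct zeros over ${\mathbb F}_5$. So $v_1$ is
nuclear, and by symmetry so are $v_2,v_3,v_4$. Neither example is a
line, so by Theorem \ref{bw} there are no further nuclei.

For the converse, note that a line has $q^2$ nuclei. We may therefore
use the notation of Section 2, with $d=1$.

\begin{proposition}\label{rone}
If $r=1$, then $q$ of the lines of $\cL$ are concurrent.
\end{proposition}
\begin{proof}
The holes lie on a line $\ell\notin\cL$. By (\ref{balance}), $\ell$
contains a multiple point $O$. The other $q$ lines through $O$ contain
no hole, so by (\ref{balance}) they belong to $\cL$.
\end{proof}

For the rest of this section let $r\ge2$. Then $q\ge3$ by Lemma
\ref{redei}, and all of Section 3 applies. The forms $F_1$ and $h$ are
non-zero constants, and $Q=1$. Thus $\Gamma_T$ has leading term
$hT^{r-1}$, so $p\nmid r$ and $\Gamma$ has leading term $(h/r)T^r$.
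Lemma \ref{steep} and (\ref{pairs}) give
\begin{equation}\label{tight}
\delta_b=r-1\ \text{ for all }b\in\cL,\qquad
\frac{q+1}{3}\le r<\frac q2 .
\end{equation}

By Lemma \ref{F}, every point with $t(P)\equiv1\pmod p$ lies on a
nuclear line. Hence all multiple points are regular. Also, each
$b\in\cL$ has exactly $\nu-\delta_b=q-r$ points with $t(P)=1$, and so
exactly $r+1$ multiple points.

At a multiple point $P$, Lemma \ref{local}(c) provides a constant $w$
such that
\begin{equation}\label{residue}
k_K\,m_K\,\gamma'(m_K)=w\ne0\qquad\text{for every $P$-class }K.
\end{equation}
Each $b\in\cL$ through $P$ has a non-trivial class. So
(\ref{critical}) and (\ref{residue}) show that $\kappa_b\ne0$.

\begin{lemma}\label{double}
There are exactly $r^2+r+1$ multiple points, and at least one of them
has $t(P)=2$.
\end{lemma}
\begin{proof}
Over the algebraic closure of $\fq$, call a point $X$ a {\em zero} of
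$A$ if $A(X)=\eta X$ for some scalar $\eta$. Multiple points are zeros.
Conversely, at a zero $X$ all values $n(X)$ are roots of
$\Gamma(T,X)-\eta T$, which has degree $r$. If $X$ were on at most one
line of $\cL$, there would be at least $q-r>r$ distinct such values, by
(\ref{tight}). So the zeros are precisely the multiple points.

We count them by the usual B\'ezout argument. Choose coordinates, over
the algebraic closure, so that no zero lies on $x_0=0$. Put
$f_i=x_0A_i-x_iA_0$ for $i=1,2$. Off the line $x_0=0$, the curves $f_1$
and $f_2$ meet exactly in the zeros of $A$. In the chart $x_0=1$, the
ideal $(f_1,f_2)$ contains $b(A-A_0x)=(\lambda_b-A_0)\,b$ for each
$b\in\cL$. At a multiple point of $b$, the factor $\lambda_b-A_0$ is a
unit because $\kappa_b\ne0$. So the curves meet there with multiplicity
one.

The form $x_2A_1-x_1A_2$ has no common root with $A_0$ on the line
$x_0=0$, as such a root would be a zero of $A$. In particular, $x_0$
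does not divide $A_0$. The curves meet on this line where $A_0=0$.
There, the identity $x_2f_1-x_1f_2=x_0(x_2A_1-x_1A_2)$ shows that
locally $(f_1,f_2)=(x_0,A_0)$. These points thus contribute $r$ to the
intersection number, which leaves $(r+1)^2-r$ multiple points.

Each line of $\cL$ contains $r+1$ of them. Summing over the multiple
points and using (\ref{tight}), we obtain
$$
\sum_P(3-t(P))=3(r^2+r+1)-(q+1)(r+1)=(r+1)(3r-q-1)+3>0 .
$$
Hence $t(P)=2$ for some $P$.
\end{proof}

\begin{lemma}\label{ode}
Let $P$ lie on exactly two lines $b,b'$ of $\cL$. Then $q=3r-1$ and
$a_b=r(r-1)$. If $p$ is odd, then $r=2$.
\end{lemma}
\begin{proof}
By Lemma \ref{local}(b),
$\sum_K(k_K-1)=\delta_b+\delta_{b'}=2r-2$. This is at most $q-r-1$ by
Lemma \ref{local}(c), so (\ref{tight}) yields $q=3r-1$. The number of
$P$-classes is then $q-1-(2r-2)=r$.

Both polynomials in (\ref{critical}) have degree $r-1$, so
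$$
\gamma'-\kappa_b=h\prod_K(T-m_K)^{k_K-1},
$$
where $K$ ranges over the non-trivial $b$-classes. The same holds for
$b'$. The values $m_K$ occurring in the two products are all distinct.
Each is a root of $\gamma$, and $(T-m_K)^{k_K-2}$ divides $\gamma''$.
Therefore $(\gamma'-\kappa_b)(\gamma'-\kappa_{b'})$ divides
$\gamma\gamma''$. Comparing degrees and the coefficients of $T^{2r-2}$,
we find
\begin{equation}\label{diffeq}
\gamma\gamma''=\frac{r-1}{r}\,(\gamma'-\kappa_b)(\gamma'-\kappa_{b'}).
\end{equation}

Let $K$ be a non-trivial $b$-class. Then $m_K$ is a simple root of
$\gamma$, since $\gamma'(m_K)=\kappa_b\ne0$. Divide (\ref{diffeq}) by
$\gamma\,(\gamma'-\kappa_b)$ and take residues at $m_K$. This gives, in
$\fq$,
$$
k_K-1=\frac{r-1}{r}\cdot\frac{\kappa_b-\kappa_{b'}}{\kappa_b}.
$$
So $k_K$ modulo $p$ does not depend on $K$. By (\ref{residue}), neither
does $m_K$. Hence there is just one non-trivial $b$-class. It has
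$\delta_b+1=r$ members, and $a_b=r(r-1)$. Likewise there is just one
non-trivial $b'$-class.

If $p$ is odd, then $p\nmid r-1$, because $q=3(r-1)+2$. The right-hand
side of (\ref{diffeq}) is then non-zero and has only two distinct
roots. As $\gamma$ has $r$ distinct roots $m_K$, it follows that $r=2$.
\end{proof}

\begin{proposition}\label{rtwo}
If $r\ge2$, then $q=5$ and $\cL$ is the dual of the set in {\rm (ii)}.
\end{proposition}
\begin{proof}
By Lemmas \ref{double} and \ref{ode}, $q=3r-1$. Suppose that $p=2$.
Then $t(P)$ is even at every multiple point. On a line of $\cL$, the
numbers $t(P)-1$ at its $r+1$ multiple points have sum $q<3(r+1)$. So
every line of $\cL$ contains a point with $t(P)=2$. By Lemma \ref{ode}
and (\ref{pairs}),
$$
3r\cdot r(r-1)=(3r-2)(3r-3).
$$
This forces $r=2$ and $q=5$, a contradiction.

Hence $p$ is odd, so that $r=2$ and $q=5$. As $\delta_b=1$ for all $b$,
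no three of the four nuclear lines $n_1,\dots,n_4$ are concurrent. By
Lemma \ref{lift}, the six lines of $\cL$ are the lines $n_i-n_j$.
Finally $R=T^5+g$ with $\deg_Tg\le3$ by Lemma \ref{redei}, so
$n_1+n_2+n_3+n_4=0$.
\end{proof}

Propositions \ref{rone} and \ref{rtwo} complete the proof of Theorem
\ref{main}.

\section{Proof of Theorems \ref{envelope} and \ref{gap}}
In this section $d\le q/100$. The first proposition is the dual of
Theorem \ref{envelope}.

\begin{proposition}\label{rd}
We have $r\le d$.
\end{proposition}
\begin{proof}
Assume that $r>d$, and put $y=r/q$. By Lemma \ref{steep} and
(\ref{rsmall}), $1/3<y<0.505$.

More than $q-2d$ lines of $\cL$ do not divide $F_1h$. By (\ref{pairs}),
one of them, say $b_0$, satisfies
\begin{equation}\label{a0}
a_{b_0}<\frac{(q-d)^2}{q-2d}<1.01\,q .
\end{equation}
By Lemmas \ref{F} and \ref{steep}, $b_0$ contains at least
$\delta_{b_0}+2-(d-1)>r-2d$ regular points. Every other line of $\cL$
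meets $b_0$ once. Using (\ref{pairs}) again, we find a regular point
$P\in b_0$ whose $P$-classes satisfy
\begin{equation}\label{upper}
\sum_Kk_K(k_K-1)=\sum_{b\ni P}a_b<1.01\,q+\frac{q^2}{r-2d}
\le\Big(1.01+\frac{1}{y-0.02}\Big)q .
\end{equation}

Fix an integer $k\ge2$ and an element $\kappa\in\fq$. If $k_K=k$ and
$\gamma'(m_K)=\kappa$, then by Lemma \ref{local}(c) the value $m_K$ is
a root of $w-k\kappa\,TQ(T,P)$. This polynomial has degree $d$ if
$k\kappa\ne0$ in $\fq$, and equals $w\ne0$ otherwise. So there are at
most $d$ such classes.

Now consider any family of non-trivial $P$-classes with a common value
of $\gamma'(m_K)$, and any integer $j\ge3$. Since
$\sum_{k=2}^{j-1}(k-1)(j-k)=\binom j3$, summation over the family gives
\begin{equation}\label{lower}
\sum k_K(k_K-1)\ge j\sum(k_K-1)-d\binom j3 .
\end{equation}

If $t(P)=2$, then by Lemma \ref{local}(b) we may apply (\ref{lower}) to
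the non-trivial $b_0$-classes. With $j=6$ we get
$a_{b_0}\ge6(r-d)-20d>1.74\,q$, contradicting (\ref{a0}).

If $t(P)\ge3$, we may apply (\ref{lower}) to all non-trivial
$P$-classes. Here $\sum(k_K-1)\ge\nu-r$ by Lemma \ref{local}(a). With
$j=10$ we get
$$
\sum_Kk_K(k_K-1)\ge10(q-d-r)-120\,d\ge(8.7-10y)\,q .
$$
Together with (\ref{upper}), this gives $10y+1/(y-0.02)>7.69$. But the
left-hand side is convex on $[1/3,\,0.505]$, and is less than $7.2$ at
both endpoints. This contradiction proves the assertion.
\end{proof}

\begin{proposition}\label{prime}
If $q$ is a prime, then $q$ of the lines of $\cL$ are concurrent.
\end{proposition}
\begin{proof}
By Proposition \ref{rd} and Lemma \ref{flat}, $\Gamma_T=c\in S$. As
$r<p$, this means that $\Gamma=e+cT$. So $n(A-cx)=e$ for all $n\in\cN$.
If $\cN$ contained three independent forms, then $A-cx=e\,v$ for a
constant vector $v\ne0$. Lemma \ref{field} would give $\Pi=\Delta(v)$,
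and by (\ref{online}) all lines of $\cL$ would pass through $v$. Hence
the nuclear lines have a common point $O$, and $t(O)=1$.

Dualize, taking $O$ as the line at infinity. The $q$ lines of $\cL$ not
through $O$ become $q$ affine points, and the nuclear lines become
directions which these points do not determine. By the theorem of
R\'edei and Megyesi \cite{R}, for an odd prime $q$ any $q$
non-collinear points of $AG(2,q)$ determine at least $(q+3)/2$
directions. Our points determine at most $d+1$, so they are collinear.
\end{proof}

\begin{proposition}\label{root}
If $d\le\sqrt q-1$, then $q$ of the lines of $\cL$ are concurrent.
\end{proposition}
\begin{proof}
Let $u$ be the number of holes. Choose a line $b\in\cL$ not dividing
$e$, and a point of $b$ at which $e$ does not vanish. Each of the other
$q$ lines through that point contains at most $r$ holes, so $u\le rq$.

Summing over all points of the plane, $\sum(t(P)-1)=q$ and
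$\sum t(P)(t(P)-1)=q(q+1)$. If $t(P)\le r+1$ for all $P$, then
$$
rq\ge u=\sum_{t(P)\ge2}(t(P)-1)-q\ge\frac{q(q+1)}{r+1}-q .
$$
This gives $q<(r+1)^2$, which is impossible as $r\le d\le\sqrt q-1$.

So $t(P)\ge r+2$ for some point $P$. Let $k\ge1$ be the number of lines
through $P$ which are not in $\cL$. By (\ref{balance}), each of them
contains more than $r$ holes, and hence divides $e$. Thus $k\le d$.

Suppose that $k\ge2$, and take two lines of $\cL$ not through $P$. A
nuclear line meets them in points lying on two different lines among
these $k$, and it is determined by that ordered pair. Hence
$q-d\le k(k-1)\le d^2-d$, a contradiction. Therefore $k=1$.
\end{proof}

Part (a) of Theorem \ref{gap} is the dual of Proposition \ref{prime}.
Part (b) follows from Proposition \ref{root}, since $\sqrt q-1<q/100$
for $q\ge10^4$.

\end{document}
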